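\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cP}{\mathcal P}
\newcommand{\bm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}
\title{The singular weights of covariant multi-differential operators on a simple Jordan algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The source operator is used to find the weights at which a simple Jordan algebra carries exceptional covariant differential operators, in any rank and for any number of arguments. At the other weights a Rodrigues formula and its limits give all the operators.
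\end{abstract}

\section*{Introduction}

Kobayashi's program \cite{k} asks when symmetry breaking operators exist, how many there are, and how to write them down. For two scalar representations of the conformal group of a Jordan algebra, Clerc \cite{c1} answered the last question by a Rodrigues formula. But the Rodrigues polynomial can vanish, and then other operators can appear. Kobayashi and Pevzner discovered this for the classical Rankin--Cohen brackets \cite[Theorem 9.1]{kp}. We locate the phenomenon in arbitrary rank and for any number of arguments.

Let $V$ be a simple Euclidean Jordan algebra of dimension $n$, rank $r$ and Peirce constant $d=2\theta$, so that $n/r=1+\theta(r-1)$. We take $d=2$ if $r=1$. The conformal Lie algebra $\mathfrak g=\mathfrak n\oplus\mathfrak l\oplus\bar{\mathfrak n}$ consists of vector fields of degrees $0,1,2$. For $\mu\in\mathbb C$ it acts on functions by
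\[\pi_\mu(Z)=Z+\frac{r\mu}{2n}\operatorname{div}Z .\]
Only the complexification of $\mathfrak g$ matters below. So the results also apply to the other real forms of $V$, and to holomorphic operators on the tube domain.

Fix integers $N\ge2$ and $k\ge1$, and let
\[\Lambda_k=\{\lambda\in\mathbb C^{N+1}:\ \lambda_0+\dots+\lambda_N=2n/r-2k\}.\]
For $\lambda\in\Lambda_k$, let $\Diff_k(\lambda)$ be the space of $N$-linear differential operators that intertwine $\pi_{\lambda_1}\otimes\dots\otimes\pi_{\lambda_N}$ with $\pi_{\lambda_1+\dots+\lambda_N+2k}$. They have order $rk$. The dimension of this space is at least the number $g_k$ of independent polynomials on $V^{N-1}$ that transform like $\det^k$. Call $\lambda$ \emph{regular} if the dimension is $g_k$, and \emph{singular} otherwise. Define the finite set
\[\Sigma_k=\Big\{(\theta i_a-j_a)_{0\le a\le N}:\ \ \begin{array}{l}0\le i_a\le r-1,\quad \sum i_a=2(r-1)\\ 0\le j_a\le k-1,\quad \sum j_a=2(k-1)\end{array}\Big\},\]
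where the $i_a,j_a$ are integers.

\begin{theorem}\label{A}
i) Every weight in $\Sigma_k$ is singular.

ii) Every other weight in $\Lambda_k$ is regular, with two reservations.
\begin{itemize}
\item If $r=2$ and $n$ is odd, there is exactly one more family. It consists, for $N\ge n$, of the weights $(-j_0,\dots,-j_N)\in\Lambda_k$, $j_a\in\mathbb N$, such that $E_{j_0}\otimes\dots\otimes E_{j_N}$ has a nonzero invariant. Here $E_j$ is the $\mathfrak{so}(n+2)$-module of spherical harmonics of degree $j$.
\item If $N\ge3$, $r\ge3$, and either $(d,k)=(4,2)$ or $d=8$, $3\le k\le6$, we assert only the necessary conditions of Proposition \ref{nec}.
\end{itemize}

iii) At a regular weight, every covariant operator is a limit of operators given by the Rodrigues formula \eqref{rod}.
\end{theorem}

In particular the singular set is determined for all $r,N,k$ for symmetric and for square matrices.

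The second result concerns all target bundles at once. For an irreducible finite-dimensional $\mathfrak l$-module $W$, consider the covariant operators from $\pi_{\lambda_1}\otimes\dots\otimes\pi_{\lambda_N}$ to $W$-valued functions. Their expected number is the multiplicity of $W$ in the polynomials on $V^{N-1}$, twisted by the character of weight $\lambda_1+\dots+\lambda_N$. Let $\rk\mu$ be the least $i\in\{0,\dots,r-1\}$ with $\theta i-\mu\in\mathbb N$, and $\rk\mu=\infty$ if there is none.

\begin{theorem}\label{B}
For any $V$ and any $\lambda_1,\dots,\lambda_N\in\mathbb C$, the number of covariant operators is the expected one for every $W$ if and only if
\[\rk\lambda_1+\dots+\rk\lambda_N\ge2r-1 .\]
\end{theorem}

The singular weights carry an unexpected symmetry. Let $H$ be the hyperplane $\sum h_a=0$ in $\mathbb C^{N+1}$. For $0\neq h\in H$, let $\Lim_h(\lambda)\subset\Diff_k(\lambda)$ be the limit of $\Diff_k(\lambda+th)$ as $t\to0$.

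\begin{theorem}\label{C}
For every $\lambda\in\Lambda_k$, the group $SL(H)\simeq SL(N,\mathbb C)$ acts linearly on $\Diff_k(\lambda)$ in such a way that $g\Lim_h(\lambda)=\Lim_{gh}(\lambda)$. If $\lambda\in\Sigma_k$, the homogeneous bundle $h\mapsto\Lim_h(\lambda)$ on $\mathbb P(H)$ is not a constant subspace.
\end{theorem}

Let us recall the closest earlier work. For $r=1$, see \cite{kp,mu} for two arguments and \cite{cv,mt} for several; Theorem \ref{B} for $r=1$, $N=2$ is in \cite{mu}. For $r=N=2$ the exceptional operators are classified in \cite{c2}, and Case and Cieslak \cite{cc} construct conformally covariant tridifferential operators. For $N=2$ and any rank, Peng and Zhang \cite{pz} constructed the generic operators, and Nakahama \cite[Section 8]{n} exhibited higher multiplicities at special weights. For several Siegel or Hermitian modular forms of large enough weights, the operators are described by pluriharmonic polynomials \cite{i,d}. The source operator is due to Ben Sa\"id, Clerc and Koufany \cite{bck}, and we use Clerc's formula \cite{c1} for its action on symbols.

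The main point is Theorem \ref{A} i), which is proved in three steps.
\begin{center}
AN EXTRA OPERATOR FOR $k=1$\\[3pt]
DIVISION BY $\det(x_a-x_b)$ FOR THREE POINTS\\[3pt]
DIVISION IN GENERAL, BY THE SOURCE OPERATOR
\end{center}
In \cite{c1} the source operator produces the generic operators. Here it serves as a partial inverse of multiplication by $\det(x_a-x_b)$, and it transports the extra operator to every order.

Section 1 contains the preliminaries and the Rodrigues formula. Sections 2 and 3 prove Theorem \ref{A} i). Theorem \ref{B} is proved in Section 4 and used in Section 5 to finish Theorem \ref{A}. Section 6 proves Theorem \ref{C}, and Section 7 gives examples. We do not obtain a general formula for the dimension at a singular weight.

\section{Covariant operators and the Rodrigues formula}

\subsection{The modules $\cP(\mu)$}

Let $(x|y)=\tr(xy)$, let $P$ be the quadratic representation, and let $L$ be the connected structure group. If $Y$ is an $L$-stable space of polynomials on some $V^m$, or a subquotient of one, $Y^{(k)}$ denotes the elements that transform under $L$ like $\det^k$.

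The polynomials on $V$ decompose as $\cP=\bigoplus\cP_\bm$, over the partitions with at most $r$ parts. We view $\bm$ as the set of boxes $s=(i,j)\in\mathbb N^2$ with $j<m_{i+1}$, and put
\[w(i,j)=\theta i-j,\qquad(\mu)_\bm=\prod_{s\in\bm}(\mu-w(s)).\]
Let $R_k$ be the rectangle $(k,\dots,k)$, with last box $\omega=(r-1,k-1)$, and let $b_k(\mu)=(\mu)_{R_k}$. Write $s^*=\omega-s$ and $\bm^*=\{s^*:s\in R_k\setminus\bm\}$. Boxes are ordered coordinatewise. Note that $w(\omega)=n/r-k$, and
\[\Sigma_k=\Big\{(w(s_a))_a:\ s_a\in R_k,\ \sum s_a=2\omega\Big\}.\]
The kernel of $w$ on $\mathbb Z^2$ is generated by $\delta=(1,\theta)$ if $d$ is even, and by $\delta=(2,d)$ if $d$ is odd.

The algebra $\bar{\mathfrak n}$ acts in $\pi_\mu$ by the commuting operators $K_v=P(x)v\cdot\partial+\mu(x|v)$. Let $D_\mu$ act on $\cP_\bm$ by $(\mu)_\bm$. We use the following standard formulas \cite{fk}, where $p\in\cP_\bm$:
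\begin{gather}
K_v\circ D_\mu=D_\mu\circ(x|v),\label{FK}\\
p(\partial)\det\xi^{-\mu}=(-1)^{|\bm|}(\mu)_\bm\,p(\xi^{-1})\det\xi^{-\mu},\label{lap}\\
\det(\partial)^\ell(\det\xi^{u+\ell}p)=\prod_{i=1}^r\prod_{e=1}^\ell\big(u+m_i+\theta(r-i)+e\big)\ \det\xi^u\,p .\label{cay}
\end{gather}
The first is the Faraut--Kor\'anyi expansion $e^{K_v}1=D_\mu e^{(x|v)}$. The products $(x|v)p$ span the sum of all $\cP_{\bm\cup s}$ obtained by adding one box \cite{u}. By \eqref{FK}, $K_vp$ is obtained from $(x|v)p$ by multiplying its component in $\cP_{\bm\cup s}$ by $\mu-w(s)$.

Let $S$ be the symmetric algebra of $\bar{\mathfrak n}$. We write $\cP(\mu)$ for $\cP$ with this action of $S$ and the natural action of $L$. It is free of rank one over $S$ if $\rk\mu=\infty$.

\begin{lemma}\label{range}
In each variable, an element of $\cP(V^m)^{(k)}$ has components only in the $\cP_\bm$ with $\bm\subset R_k$. The space $(\cP_\ba\otimes\cP_\bb)^{(k)}$ has dimension one if $\ba\subset R_k$ and $\bb=\ba^*$, and is zero otherwise.
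\end{lemma}
\begin{proof}
Use the torus of $L$ attached to a Jordan frame. The weights of $\cP_\bm$ include the permutations of $\bm$ and lie in their convex hull. A nonzero element of $(\cP_\bm\otimes Y)^{(k)}$ embeds the dual of $\cP_\bm$, twisted by $\det^k$, into $Y$. The weights of $Y$ have nonnegative coordinates, so $m_1\le k$. This twisted dual is $\cP_{\bm^*}$.
\end{proof}

\subsection{Duality and limits}

To an operator $B$ associate the form $\int f_0\,B(f_1,\dots,f_N)\,dx$. The transpose of $\pi_\mu(Z)$ is $-\pi_{2n/r-\mu}(Z)$. So $\Diff_k(\lambda)$ is the space of distributions on $V^{N+1}$ that are supported on the diagonal and invariant under $\pi_\lambda=\bigotimes_{a=0}^N\pi_{\lambda_a}$. \emph{Thus the $N+1$ indices play the same role, and any of them can be taken as the output.}

Take $0$ as the output. Then $B=\res\circ\,c(\partial)$, where $\res$ is restriction to the diagonal and the symbol $c$ lies in $\cP(V^N)^{(k)}$. Let $X=\cP(\lambda_1)\otimes\dots\otimes\cP(\lambda_N)$, and write $H_q$ for $\bar{\mathfrak n}$-homology, so that $H_0(X)=X/\bar{\mathfrak n}X$. Evaluation at the origin gives the usual duality
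\[\Diff_k(\lambda)=\big(H_0(X)^{(k)}\big)^* .\]
In the same way, the operators with values in $W$ form the space $\Hom_{\mathfrak l}(H_0(X),W)$, with $\mathfrak l$ acting on $X$ through the $\pi_{\lambda_a}$.

\begin{lemma}\label{semi}
Let $Y$ be a direct summand, over $S$ and $L$, of a tensor product of modules $\cP(\cdot)$. Then $\dim H_0(Y\otimes\cP(\mu))^{(k)}\ge\dim Y^{(k)}$, with equality if $b_k(\mu)\ne0$.
\end{lemma}
\begin{proof}
If $b_k(\mu)\neq0$, then \eqref{FK} and Lemma \ref{range} let us replace $\cP(\mu)$ by $S$, and $H_0(Y\otimes S)=Y$. The inequality follows by semicontinuity in $\mu$.
\end{proof}

Hence $\dim\Diff_k(\lambda)\ge g_k$, with equality as soon as one $b_k(\lambda_a)$ is nonzero. So $\Lim_h(\lambda)$ has dimension $g_k$. It consists of the values at $t=0$ of the polynomial families $B_t\in\Diff_k(\lambda+th)$. Put
\[\Diff_k^\circ(\lambda)=\sum_h\Lim_h(\lambda).\]

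\subsection{The Rodrigues formula}

Let $q\in\cP(V^N)^{(k)}$ be invariant under diagonal translations. Such $q$ form a space of dimension $g_k$. The function $\check q(x)=\prod_a\det x_a^k\cdot q(x_1^{-1},\dots,x_N^{-1})$ is a polynomial, since inversion followed by multiplication by $\det^k$ maps $\cP_\bm$ to $\cP_{\bm^*}$. Define
\begin{equation}\label{rod}
c_q(\xi)=\prod_{a=1}^N\det\xi_a^{\,n/r-\lambda_a}\ \check q(\partial)\prod_{a=1}^N\det\xi_a^{\,\lambda_a-n/r+k}.
\end{equation}

\begin{proposition}\label{rodp}
The function $c_q$ is polynomial in $\xi$ and $\lambda$, and $\res\circ\,c_q(\partial)\in\Diff_k(\lambda)$. If $b_k(\lambda_a)\ne0$ for all $a\ge1$, every element of $\Diff_k(\lambda)$ has this form.
\end{proposition}
\begin{proof}
Apply \eqref{lap} to $\cP_{\bm^*}$ with $\mu=w(\omega)-\lambda_a$. The scalar that appears is $\prod_{s\in R_k\setminus\bm}(\lambda_a-w(s))$. Therefore
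\begin{equation}\label{Dinv}
c_q=\Big(\bigotimes_a b_k(\lambda_a)D_{\lambda_a}^{-1}\Big)q ,
\end{equation}
which is polynomial. The $D_\mu$ are symmetric for the pairing $c(\partial)f(0)$. By \eqref{FK} and the translation invariance of $q$, the symbol $c_q$ annihilates $\bar{\mathfrak n}X$. The last assertion follows by counting dimensions.
\end{proof}

At a regular weight $\Diff_k(\lambda)=\Lim_h(\lambda)$ for every $h$. This proves Theorem \ref{A} iii). For $N=2$ and $q=\det(x_2-x_1)^k$ we have $\check q=\det(x_1-x_2)^k$, and \eqref{rod} is Clerc's formula.

\section{The source operator and divisibility}

Let $\varepsilon_0,\dots,\varepsilon_N$ be the standard basis of $\mathbb C^{N+1}$. Multiplication $M_{ab}$ by $\det(x_a-x_b)$ intertwines $\pi_\lambda$ with $\pi_{\lambda-\varepsilon_a-\varepsilon_b}$. The \emph{source operator} $F_{ab}$, acting in the variables $x_a,x_b$, intertwines $\pi_\lambda$ with $\pi_{\lambda+\varepsilon_a+\varepsilon_b}$. It is a differential operator whose coefficients are polynomial in $x$ and $\lambda$ \cite{bck,c1}.

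Choose the output index different from $a,b$. Write $\xi=\xi_a$, $\zeta=\xi_b$ and $\Omega=\det(\partial_\xi-\partial_\zeta)$. If $B$ has symbol $c$, then $B\circ M_{ab}$ has symbol $\Omega c$. By \cite[Sections 2 and 3]{c1}, with a suitable normalization, $B\circ F_{ab}$ has symbol
\begin{equation}\label{source}
\det\xi^{-\alpha}\det\zeta^{-\beta}\,\Omega\big(\det\xi^{\alpha+1}\det\zeta^{\beta+1}c\big),\qquad\alpha=\lambda_a-\tfrac nr,\ \ \beta=\lambda_b-\tfrac nr .
\end{equation}

A \emph{monomial} $\Pi$ is a product of operators $M_{ab}$. Say that $B\in\Diff^\circ$ is \emph{divisible} by $\Pi$ if $B=B'\circ\Pi$ for some $B'\in\Diff^\circ$ of the appropriate weight and order. The operators divisible by $\Pi$ form a vector space.

\begin{lemma}\label{stable}
Let $A$ be a composition of source operators and monomials. If $B$ is divisible by all powers of $\Pi$, so is $B\circ A$.
\end{lemma}
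\begin{proof}
Let $o$ be the order of $A$. Then $A'=\Pi^{m+o}A\,\Pi^{-m}$ is covariant, and its coefficients are polynomial in $x$ and $\lambda$. So composition with $A'$ preserves $\Diff^\circ$. If $B=B'\circ\Pi^{m+o}$, then $B\circ A=(B'\circ A')\circ\Pi^m$.
\end{proof}

\begin{proposition}\label{light}
Let $\mu\in\Lambda_1$ be real, with $\mu_a+\mu_b\le\theta(r-1)$. If $B\in\Diff_1^\circ(\mu)$ is divisible by all powers of $\Pi$, it is divisible by all powers of $\Pi M_{ab}$.
\end{proposition}
\begin{proof}
Fix $\ell\ge1$. Let $A$ be the composition of $\ell$ source operators that leads from $\mu-\ell(\varepsilon_a+\varepsilon_b)$ to $\mu$. We claim that $T:B\mapsto B\circ A\circ M_{ab}^\ell$ is injective on $\Diff_1(\mu)$.

By \eqref{source}, $T$ acts on symbols by
\[\Omega^\ell\circ\det\xi^{-\alpha}\det\zeta^{-\beta}\circ\Omega^\ell\circ\det\xi^{\alpha+\ell}\det\zeta^{\beta+\ell},\]
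where now $\alpha=\mu_a-\ell-n/r$ and $\beta=\mu_b-\ell-n/r$. Take $\xi$ and $\eta=\xi+\zeta$ as coordinates. This operator commutes with multiplication by functions of $\eta$ and of the remaining variables. At $\eta=0$ it becomes
\[\pm\det(\partial)^\ell\circ\det\xi^{-\alpha-\beta}\circ\det(\partial)^\ell\circ\det\xi^{\alpha+\beta+2\ell}.\]
By \eqref{cay}, this acts on $\cP_\bm$ by the scalar
\[\pm\prod_{i=1}^r\prod_{e=1}^\ell\big(m_i+\theta(r-i)+e\big)\big(\alpha+\beta+\ell+m_i+\theta(r-i)+e\big).\]
The first factors are positive. If $m_1\le1$, the second factors are at most $\mu_a+\mu_b-n/r\le-1$. Now consider the part of lowest degree in $\eta$ of a nonzero element of $\cP(V^N)^{(1)}$. By Lemma \ref{range} it involves only partitions with $m_1\le1$, so it is not killed. This proves the claim.

Let $U\subset\Diff_1^\circ(\mu)$ be the space of operators divisible by all powers of $\Pi$. By Lemma \ref{stable}, $T$ preserves $U$, so $TU=U$. Thus $B=(B_1\circ A)\circ M_{ab}^\ell$ with $B_1\in U$. By Lemma \ref{stable} again, $B_1\circ A$ is divisible by $\Pi^\ell$.
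\end{proof}

\section{The weights of $\Sigma_k$ are singular}

\subsection{Three points}

Let $N=2$, and use $\lambda_1,\lambda_2$ as coordinates on $\Lambda_k$. Let $B_k(\lambda)$ be the operator attached to $q=\det(x_2-x_1)^k$. Let $q_\ba$ be the component of $q$ in $\cP_\ba\otimes\cP_{\ba^*}$. By \eqref{Dinv}, the symbol of $B_k(\lambda)$ is
\begin{equation}\label{Bk}
\sum_{\ba\subset R_k}\ \prod_{s\in R_k\setminus\ba}(\lambda_1-w(s))\prod_{s\in\ba}(\lambda_2-w(s^*))\ q_\ba .
\end{equation}
The extreme coefficients $b_k(\lambda_1)$ and $b_k(\lambda_2)$ are coprime, and $g_k=1$. So, up to a constant, $B_k$ is the only polynomial family without a common factor. In particular a permutation of the three indices changes it only by a constant.

For $k\geq2$, the operator $B_k(\lambda)\circ M_{02}$ is a multiple of $B_{k-1}$. Evaluating it on $(1,\det^{k-1})$ at the origin gives the factor. By symmetry we obtain, for $\{a,b,c\}=\{0,1,2\}$,
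\begin{equation}\label{edge}
B_k(\lambda)\circ M_{bc}=\kappa\prod_{i=0}^{r-1}(\lambda_a+k-1-\theta i)\ B_{k-1}(\lambda+\varepsilon_b+\varepsilon_c),
\end{equation}
where $\kappa$ is a nonzero constant.

\begin{proposition}\label{three}
Let $\mu=(\theta i_0,\theta i_1,\theta i_2)$ with $0\le i_a\le r-1$ and $\sum i_a=2(r-1)$. Then $B_1(\mu)=0$, and $B^\flat=\frac{\partial B_1}{\partial\lambda_2}(\mu)$ is divisible by every monomial.
\end{proposition}
\begin{proof}
Let $\Pi=M_{12}^{e_0}M_{02}^{e_1}M_{01}^{e_2}$ and $k=1+\sum e_a$. Put $s_a=(i_a,k-1-e_a)$ and $\lambda_a=w(s_a)$. Then $\Pi$ intertwines $\pi_\mu$ with $\pi_\lambda$, and $\sum s_a=2\omega$. Let $\nu_a$ be the largest integer with $\nu_a\delta\le s_a^*=(r-1-i_a,e_a)$, and let $\nu=\sum\nu_a$.

Take $h\in H$ with nonzero coordinates. Iterating \eqref{edge} gives
\[B_k(\lambda+th)\circ\Pi=\kappa'\prod_{a=0}^2\prod_{e=1}^{e_a}\prod_{i=0}^{r-1}\big(\theta(i_a-i)+e+th_a\big)\ B_1(\mu+th).\]
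A factor vanishes at $t=0$ exactly when $(i-i_a,e)$ is a positive multiple of $\delta$. So the scalar vanishes to order exactly $\nu$.

Next, $B_k(\lambda+th)$ vanishes to order at least $\nu+1$. For $-\nu_2\le m\le\nu_0+\nu_1$, consider the boxes
\[s'=s_2^*+m\delta,\qquad s=s_1+(m-\nu_0)\delta .\]
We have $0\le s'$, $s\le\omega$ and $s-s'=s_0^*-\nu_0\delta\ge0$. Also $w(s)=\lambda_1$ and $w(s'^*)=\lambda_2$. For any diagram $\ba$, either $s\notin\ba$ or $s'\in\ba$. So each of these $\nu+1$ pairs contributes its own vanishing factor to every coefficient in \eqref{Bk}.

Taking $\Pi=1$ shows that $B_1(\mu)=0$. In general, divide the identity by $t^{\nu+1}$ and let $t\to0$. This shows that the derivative of $B_1$ at $\mu$ in the direction $h$ is divisible by $\Pi$. Such directions span $H$.
\end{proof}

\subsection{An extra operator for $k=1$}

We shall use an elementary remark.

\begin{lemma}\label{graph}
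Let $y_0,\dots,y_N\in\{0,\dots,m\}$ have sum $2m$. The indices can be split into three nonempty groups, each with sum at most $m$. There is a multigraph with degrees $y_a$ and with no edge inside a group.
\end{lemma}
\begin{proof}
As long as four groups remain, merge the two with the smallest sums. If the final sums are $\bar y_0,\bar y_1,\bar y_2$, draw $m-\bar y_\alpha$ edges between the two groups other than $\alpha$. Then distribute the ends of the edges within each group.
\end{proof}

Let now $N\ge2$ and $\mu=(\theta i_a)_a$, with $0\le i_a\le r-1$ and $\sum i_a=2(r-1)$. Apply the lemma to the $i_a$. We get groups $A_0\ni0$, $A_1$, $A_2$, with sums $\bar\imath_0,\bar\imath_1,\bar\imath_2$, and a multigraph $\Gamma$. Let $B^\flat$ be the operator of Proposition \ref{three} for these sums, and put
\[B(f_1,\dots,f_N)=\prod_{a\in A_0\setminus\{0\}}f_a\cdot B^\flat\Big(\prod_{a\in A_1}f_a,\prod_{a\in A_2}f_a\Big).\]
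As a distribution, $B$ is $B^\flat$ composed with restriction to the partial diagonal defined by the groups. This restriction is covariant for all weights, so $B\in\Diff_1^\circ(\mu)$.

\begin{proposition}\label{extra}
Let $b\in A_1$ and $h=\varepsilon_b-\varepsilon_0$. Then $B\notin\Lim_h(\mu)$.
\end{proposition}
\begin{proof}
Write $\det(y_1,\dots,y_r)$ for the polarized determinant. To a form $v$ of degree $r$ in scalar variables $z_1,\dots,z_N$ attach $[v]\in\cP(V^N)^{(1)}$, linearly, by
\[[z_{a_1}\cdots z_{a_r}]=\det(x_{a_1},\dots,x_{a_r}).\]
Consider a monomial $z^\sigma=z_{a_1}\cdots z_{a_{r-1}}$ and the polynomials $f_y=\det(x_{a_1},\dots,x_{a_{r-1}},y)$. In the variable $x_a$ they lie in $\cP_{(1^{\sigma_a})}$, while $[z_az^\sigma]$ lies in $\cP_{(1^{\sigma_a+1})}$. Let $y$ run over an orthonormal basis of $V$. By \eqref{FK}, for any weights $\lambda_a$,
\[\sum_yK_yf_y=\sum_a(\lambda_a-\theta\sigma_a)[z_az^\sigma].\]
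So, for every form $v$ of degree $r-1$, all elements of $\Diff_1(\lambda)$ annihilate
\[\Big[\sum_a(\lambda_az_a-\theta z_a^2\partial_{z_a})v\Big].\]
Take $v=\prod(z_a-z_{a'})$, the product over the edges of $\Gamma$, with $z_0=0$. Then $\sum z_a^2\partial_{z_a}v=\sum i_az_av$. For $\lambda=\mu+th$ the bracket equals $t[z_bv]$. Hence $\Lim_h(\mu)$ annihilates $[z_bv]$.

On the other hand, $B$ takes on $[z_bv]$ the value that $B^\flat$ takes on $[z_1\bar v]$, where
\[\bar v=\pm z_1^{\,r-1-\bar\imath_2}z_2^{\,r-1-\bar\imath_1}(z_1-z_2)^{r-1-\bar\imath_0}.\]
This form has degree $\bar\imath_1$ in $z_1$. By \eqref{Bk}, the value of $B_1(\lambda)$ on $[z_1^mz_2^{r-m}]$ is a nonzero constant times
\[\prod_{i=m}^{r-1}(\lambda_1-\theta i)\prod_{i=r-m}^{r-1}(\lambda_2-\theta i).\]
So $B^\flat$ vanishes on it for $m\le\bar\imath_1$. It does not vanish for $m=\bar\imath_1+1$, because $r-1-\bar\imath_1\le\bar\imath_2$ and the second product then has a simple zero. Therefore $B$ does not annihilate $[z_bv]$.
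\end{proof}

\subsection{Proof of Theorem \ref{A} i)}

Let $\lambda=(\theta i_a-j_a)_a\in\Sigma_k$, and let $\mu$, $B$ and $h$ be as above. If $a$ and $a'$ lie in different groups, restriction to the partial diagonal turns $M_{aa'}$ into one of the three operators of Section 3.1, up to sign. By Proposition \ref{three}, $B$ is divisible by all powers of the product of these $M_{aa'}$.

If $a$ and $a'$ lie in the same group, then $\mu_a+\mu_{a'}\le\theta(r-1)$. Apply Proposition \ref{light} to these pairs one after another. It follows that $B$ is divisible by every monomial.

Lemma \ref{graph}, applied to the $j_a$, provides a monomial $\Pi$ that intertwines $\pi_\mu$ with $\pi_\lambda$. Write $B=B'\circ\Pi$ with $B'\in\Diff_k^\circ(\lambda)$. If $B'$ belonged to $\Lim_h(\lambda)$, then $B$ would belong to $\Lim_h(\mu)$, contrary to Proposition \ref{extra}. Thus
\begin{equation}\label{noncst}
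\Diff_k^\circ(\lambda)\ne\Lim_h(\lambda),
\end{equation}
and $\dim\Diff_k(\lambda)>g_k$. \qed

\section{Vector-valued operators}

As a graded $L$-module, $X$ is $S\otimes\cP(V^{N-1})$. So the number of operators is the expected one for every $W$ if and only if $X$ is free over $S$. Recall that freeness passes to graded direct summands, and to tensor products with arbitrary graded modules.

\begin{lemma}\label{summand}
If $\mu=\theta i-j$ with $i=\rk\mu$, then $\cP(\mu)$ is a direct summand of $\cP(\theta i)\otimes\cP(-1)^{\otimes j}$.
\end{lemma}
\begin{proof}
By the minimality of $i$, none of $\theta i-1,\dots,\theta i-j$ lies in $\{0,\theta,\dots,(r-1)\theta\}$. So it suffices to show that, when $\tau-1$ is outside this set, the multiplication map $\cP(\tau)\otimes\cP(-1)\to\cP(\tau-1)$ has an $S$-linear section.

Let $\Delta p(x,y)=p(x+y)$. For generic $\tau$, the map $(D_\tau\otimes D_{-1})\circ\Delta\circ D_{\tau-1}^{-1}$ is $S$-linear by \eqref{FK}. It is a section because it fixes the generator $1$. We check that it has no pole.

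Its component $\cP_\bm\to\cP_\ba\otimes\cP_\bb$ depends on $\tau$ through $(\tau)_\ba/(\tau-1)_\bm$. It vanishes unless $b_1\le1$, because of $D_{-1}$. If it is nonzero, $\bm-\ba$ is a weight of $\cP_\bb$, so $m_i\le a_i+1$ for all $i$. Then all factors of $(\tau-1)_\bm$ cancel, except those of the first column. These have the form $\tau-1-\theta i'$ and do not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\sum\rk\lambda_a\ge2r-1$. If some rank is infinite, $X$ is free. Otherwise Lemma \ref{summand} reduces us to $\lambda_a=\theta\rk\lambda_a$. Then $\sigma=\sum\lambda_a\ge\theta(2r-1)$.

The graded dual of $X$ is a tensor product of scalar generalized Verma modules. It is filtered by generalized Verma modules with highest weights $\Lambda=-\sigma\varpi-\gamma$. Here $\varpi$ is the fundamental weight defining the parabolic subalgebra, and $\gamma$ is a sum of roots of the nilradical. Such a module is irreducible if $\langle\Lambda+\rho,\beta^\vee\rangle<1$ for all roots $\beta$ of the nilradical \cite[Theorem 9.12]{h}.

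Give the long roots square length $2$. Then $(\varpi,\beta)=1$, and $(\gamma,\beta)\ge0$ because the nilradical is abelian. Also $(\rho,\beta)\le2n/r-1=1+2\theta(r-1)$, and this bound drops by at least $\frac12$ for a short root. So $\langle\Lambda+\rho,\beta^\vee\rangle$ is at most $1-\theta$ for long $\beta$, and at most $1-2\theta$ for short $\beta$. All the layers are therefore irreducible. Their duals are then generalized Verma modules for the opposite parabolic, hence free over $S$. Only finitely many layers meet each degree, so $X$ is free.

Conversely, suppose that $\sum\rk\lambda_a\le2r-2$. If every $\lambda_a$ lies in $-\mathbb N$, then $1$ generates a finite-dimensional submodule of $X$, and $X$ is not free. Otherwise write $\lambda_a=w(i_a,j_a)$ with $i_a=\rk\lambda_a$. While $\sum i_a<r-1$, add $\delta$ to a box with least $i_a$. The new first coordinate is at most $r-1$; the only possible failure is for $r=2$, $d$ odd and all $i_a=0$, which we have just excluded. We end with $r-1\le\sum i_a\le2r-2$. Put $k=1+\sum j_a$ and $(i_0,j_0)=(2r-2-\sum i_a,\,k-1)$. This gives a point of $\Sigma_k$, so a scalar target has too many operators.
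\end{proof}

\section{The regular weights}

\begin{proposition}\label{nec}
If $\lambda\in\Lambda_k$ is singular, then $b_k(\lambda_a)=0$ for every $a$, and $\sum_{a=0}^N\rk\lambda_a\le2r-2$.
\end{proposition}
\begin{proof}
The first condition follows from Lemma \ref{semi}. Suppose that the second fails. Adjoin a new index with weight $0$; this gives a point of $\Lambda_k$ for $N+1$ arguments. Taking the new index as the output, Theorem \ref{B} shows that this point is regular.

Now take the old index $0$ as the output, and let $Y=\cP(\lambda_1)\otimes\dots\otimes\cP(\lambda_{N-1})$. Equality holds in Lemma \ref{semi} for $\cP(0)\otimes Y$ and $\mu=\lambda_N$. So it holds for every direct summand of $\cP(0)\otimes Y$. The constants are a direct summand of $\cP(0)$, hence $Y$ is such a summand. Thus $\lambda$ is regular.
\end{proof}

We now prove Theorem \ref{A} ii). Let $\lambda\notin\Sigma_k$ satisfy the two conditions of Proposition \ref{nec}. For each $a$, the boxes $s\in R_k$ with $w(s)=\lambda_a$ form a nonempty progression of step $\delta$. For any choice of such boxes, $\sum s_a-2\omega\in\mathbb Z\delta$. For the smallest ones, $\sum s_a\le2\omega$. Since the value $2\omega$ is never reached, the largest ones $s_a=(i_a,j_a)$ satisfy
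\begin{equation}\label{max}
\sum s_a\le2\omega-\delta,\qquad s_a+\delta\notin R_k\ \text{ for all }a .
\end{equation}
This is impossible if $r=1$.

\subsection{Rank at least three, $N\ge3$}

Let $d$ be even. At most one $i_a$ equals $r-1$, so at least three indices have $j_a\ge k-\theta$. Hence $\max(0,3(k-\theta))\le2k-2-\theta$, that is, $1+\theta/2\le k\le d-2$. This is impossible for $d=2$. For $d=4$ and $d=8$ it leaves the cases reserved in the theorem.

Let $d=1$. At most one $j_a$ equals $k-1$, so at least three indices have $i_a\ge r-2$. Then $3(r-2)\le2r-4$, which is impossible.

\subsection{Two arguments}

Let $N=2$. There are no boxes $s'\le s$ in $R_k$ with $w(s)=\lambda_1$ and $w(s'^*)=\lambda_2$. Otherwise the boxes $\omega-s+s'$, $s$, $s'^*$ would show that $\lambda\in\Sigma_k$. So some diagram $\ba_0\subset R_k$ contains every $s$ with $w(s)=\lambda_1$ and no $s'$ with $w(s'^*)=\lambda_2$.

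Let $\Phi_\ba$ be the image of $(\cP_\ba\otimes\cP_{\ba^*})^{(k)}$ in $H_0(X)$. Suppose that a box $s$ can be removed from $\ba$, and that $w(s)\neq\lambda_1$. The relations coming from $\bar{\mathfrak n}(\cP_{\ba\setminus s}\otimes\cP_{\ba^*})$ give $\Phi_\ba\subset\Phi_{\ba\setminus s}$. Symmetrically, $\Phi_\ba\subset\Phi_{\ba\cup s}$ if $s$ can be added and $w(s^*)\ne\lambda_2$. Remove the boxes outside $\ba_0$, and then add the missing boxes of $\ba_0$. We get $\Phi_\ba\subset\Phi_{\ba_0}$ for all $\ba$, so $\lambda$ is regular.

\subsection{Rank two}

By \eqref{max}, after a permutation of the indices, each of $\lambda_1,\dots,\lambda_N$ corresponds to a single box $(0,j_a)$ of $R_k$. Let $I_a\subset S\simeq\cP$ be the ideal spanned by the $\cP_\bm$ with $m_1>j_a$, so that $S/I_a\simeq E_{j_a}$. The $(k)$-part of the Koszul complex only involves diagrams in $R_k$. There, after rescaling the $\cP_\bm$, we may replace $\cP(\lambda_a)$ by $E_{j_a}\oplus I_a$. Since $S\otimes Y$ is free for any $Y$,
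\[H_q(I_a\otimes Y)\simeq H_{q+1}(E_{j_a}\otimes Y)\qquad(q\ge1).\]
By Kostant's theorem \cite{ko}, a character of $\mathfrak l$ occurs in the homology of a finite-dimensional simple module only if the module is some $E_j$ and the degree is $0$ or $n$. So, for $q\ge1$, the space $H_q(E_{j_1}\otimes\dots\otimes E_{j_N})^{(k)}$ vanishes unless $q=n$ and $\lambda_0=-j_0\in-\mathbb N$. In that case its dimension is $m=\dim(E_{j_0}\otimes\dots\otimes E_{j_N})^{\mathfrak g}$. Put $m=0$ if $\lambda_0\notin-\mathbb N$.

The Euler characteristic of $H_*(X)^{(k)}$ does not depend on $\lambda$, so it equals $g_k$. Hence
\[\dim\Diff_k(\lambda)-g_k=m\sum_{u=0}^{n-1}(-1)^{n-1-u}\binom Nu=m\binom{N-1}{n-1}.\]
If $m\ne0$, each $j_a$ is at most $\frac12\sum_0^Nj_a=k-1-\theta$. For even $d$ this gives $s_a+\delta\in R_k$, contrary to \eqref{max}. For odd $d$ the computation applies to every weight of the additional family in the theorem, and gives exactly that family. Theorem \ref{A} is proved. \qed

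\section{The action of $SL(N,\mathbb C)$}

Choose an output index $b$. Use the $h_a$, $a\ne b$, as coordinates on $H$, and let $z=(z_a)\in(\mathbb C^*)^N$ act diagonally. Let $o_a(\bm)$ be the number of boxes $s\in\bm$ with $w(s)=\lambda_a$. Let $G_a(t)$ act on $\cP_\bm$ by
\[z_a^{\,o_a(\bm)}\prod_{s\in\bm,\ w(s)\ne\lambda_a}\frac{\lambda_a+tz_ah_a-w(s)}{\lambda_a+th_a-w(s)} .\]
For small $t$, including $t=0$, \eqref{FK} shows that $G_a(t)$ is an $S$-linear isomorphism from $\cP(\lambda_a+th_a)$ to $\cP(\lambda_a+tz_ah_a)$ in degrees at most $rk$. By duality we get isomorphisms
\[\Diff_k(\lambda+th)\longrightarrow\Diff_k(\lambda+t\,zh),\]
which are restrictions of a continuous family of invertible maps on symbols. At $t=0$ this is an action $\gamma_b(z)$ of the torus on $\Diff_k(\lambda)$. It does not depend on $h$, and $\gamma_b(z)\Lim_h=\Lim_{zh}$.

The $N+1$ tori $\{(z,\gamma_b(z))\}$ generate a connected algebraic subgroup of $GL(H)\times GL(\Diff_k(\lambda))$. Each element $(g,\gamma)$ of it satisfies $\gamma\Lim_h=\Lim_{gh}$. The projection of its Lie algebra to $\mathfrak{gl}(H)$ contains the maps $h\mapsto h_a(\varepsilon_a-\varepsilon_b)$ for all $a\ne b$, and these span $\mathfrak{gl}(H)$. By Levi's theorem $\mathfrak{sl}(H)$ lifts, and so does the simply connected group $SL(H)$. Together with \eqref{noncst}, this proves Theorem \ref{C}. \qed

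\section{Some examples}

\subsection{The Rankin--Cohen brackets}
For $V=\mathbb R$, a weight of $\Lambda_k$ is singular exactly when all $N+1$ coordinates lie in $\{0,-1,\dots,1-k\}$. For $N=2$ this is the condition of Kobayashi and Pevzner.

\subsection{Square matrices}
Let $d=2$ and $N\ge3$. By Section 5.1, the conditions of Proposition \ref{nec} are also sufficient. So $\lambda$ is singular exactly when
\[\lambda_a\in\{1-k,\dots,r-1\}\ \text{ for all }a,\qquad\sum_{a=0}^N\max(\lambda_a,0)\le2r-2 .\]
For operators on ordinary functions, where $\lambda_1=\dots=\lambda_N=0$, this means $(r+1)/2\le k\le2r-1$.

\subsection{Siegel modular forms}
Let $V$ be the algebra of real symmetric $r\times r$ matrices. Take weights $\lambda_1,\dots,\lambda_N\in\frac12\mathbb N$, with sum $\sigma$. By Theorem \ref{B}, the count of vector-valued brackets known for large weights remains valid for all targets if and only if some $\lambda_a$ is at least $r/2$, or $\sigma\ge r-\frac12$. For $r\geq3$ and $N\ge3$, there are extra scalar brackets of weight $\sigma+2k$ exactly when
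\[\lambda_a\le\frac{r-1}2\ \text{ for }1\le a\le N,\qquad\frac{r+3}2-2k\le\sigma\le r-k .\]

\end{document}
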